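\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}

\title{On Gaussian maximisers of multilinear forms on Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a faithful Gaussian state of $m$ bosonic systems. Finding the norm of
the form $\tr G(X_1\otimes\cdots\otimes X_m)$ on Schatten classes with exponents
$p_1,\ldots,p_m$ is the operator version of the Brascamp--Lieb problem. We show
that there is exactly one positive maximiser, and that it is Gaussian, if all
$p_j\ge 2$, or if $1/p_i+1/p_j\ge 1$ for all $i\ne j$. This settles the problem
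for equal exponents. As consequences we identify the product state closest to a
Gaussian state, and obtain sharp Young and entropy inequalities for arbitrary
Gaussian channels with any number of inputs. The proof rests on a block matrix
inequality derived from matrix means. The remaining exponents are left open.
\end{abstract}

\section{Introduction}

Let $A$ be a $2n\times 2n$ real positive definite matrix, and let
$J=\left[\begin{smallmatrix} O&I\\-I&O\end{smallmatrix}\right]$. The positive
eigenvalues $d_1(A)\le\cdots\le d_n(A)$ of $iA^{1/2}JA^{1/2}$ are the symplectic
eigenvalues of $A$. When $d_1(A)\ge 1$ there is a density operator $\rho_A$ on
$L^2(\mathbb{R}^n)$ whose Wigner function is proportional to $\exp(-z^TA^{-1}z)$.
We call $\rho_A$ a {\it Gaussian state}, and its positive multiples {\it Gaussian
operators}. It is {\it faithful}, that is, injective, exactly when $d_1(A)>1$. By
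Williamson's theorem its Schatten norms are given by
\begin{equation}
\|\rho_A\|_p^{-p}=\prod_{k=1}^n 2^{-p}\left[(d_k(A)+1)^p-(d_k(A)-1)^p\right].
\label{norm}
\end{equation}

Let $\cH_j=L^2(\mathbb{R}^{n_j})$ for $1\le j\le m$, and let $G$ be a Gaussian
operator on $\cH_1\otimes\cdots\otimes\cH_m$. Put
$$\Lambda(X_1,\ldots,X_m)=\tr G\,(X_1\otimes\cdots\otimes X_m).$$
Given $1<p_1,\ldots,p_m<\infty$, let $\Gamma(G)$ be the best constant in
\begin{equation}
|\Lambda(X_1,\ldots,X_m)|\le\Gamma(G)\,\|X_1\|_{p_1}\cdots\|X_m\|_{p_m}.
\label{BL}
\end{equation}
Do Gaussian operators determine $\Gamma(G)$?

For functions in place of operators the answer is yes, by the work of Brascamp and
Lieb \cite{bl} and of Lieb \cite{l}. Lieb shows that the best constant is
multiplicative under tensor products, and then rotates two copies of a maximiser
into each other. The first step has no operator counterpart, because norms of
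completely positive maps need not be multiplicative \cite{hw}.

De Palma, Trevisan, Giovannetti and Ambrosio \cite{dtga} conjectured two operator
statements of this kind. The first concerns the $p\to q$ norms of Gaussian
channels, where there are two factors. It was proved for one-mode quantum-limited
channels in \cite{dtg}. For $p=1$ it was proved for gauge-covariant channels in
\cite{ghm}, and for all Gaussian channels by Gao and Adesso \cite{ga2}. The second
is the sharp Young inequality for the beam splitter, where there are three factors
and one special kernel. A solution has just appeared in \cite{y}. Its entropic
limit, the entropy photon-number inequality, is proved in \cite{o}. An entropic
Brascamp--Lieb inequality for bosonic systems is due to De Palma and Trevisan
\cite{dt}.

We treat an arbitrary kernel and any number of factors, under either of the
following conditions:
\begin{itemize}
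\item[(I)] $p_j\ge 2$ for all $j$;
\item[(II)] $1/p_i+1/p_j\ge 1$ for all $i\ne j$.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a faithful Gaussian operator, and suppose {\rm (I)} or {\rm (II)} holds.
Then there is exactly one tuple of positive operators with $\|X_j\|_{p_j}=1$ that
gives equality in \eqref{BL}, and it consists of Gaussian operators. If
$\widetilde G$ is a faithful Gaussian operator on
$\widetilde\cH_1\otimes\cdots\otimes\widetilde\cH_m$, and
$\cH_j\otimes\widetilde\cH_j$ is counted as one factor, then
$\Gamma(G\otimes\widetilde G)=\Gamma(G)\Gamma(\widetilde G)$.
\end{theorem}

This falls short of the full analogue of Lieb's theorem. It says nothing when some
exponent is less than $2$ and, at the same time, some pair has $1/p_i+1/p_j<1$.
Equal exponents, however, always satisfy (I) or (II). They occur when a state is
approximated by product states in the Petz--R\'enyi divergence
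$D_\alpha(\rho\|\sigma)=(\alpha-1)^{-1}\log\tr\rho^\alpha\sigma^{1-\alpha}$.

\begin{corollary}\label{product}
Let $\rho$ be a faithful Gaussian state on $\cH_1\otimes\cdots\otimes\cH_m$, and
let $0<\alpha<1$. Then $D_\alpha(\rho\|\sigma_1\otimes\cdots\otimes\sigma_m)$ is
minimised by exactly one product state, and this state is Gaussian. The minimum is
additive under tensor products of such states $\rho$.
\end{corollary}

For $\alpha\ge 1-1/m$ this is a convex problem by the Lieb--Ando theorem \cite{an};
see \cite{bu} for $m=2$. That argument is not available for smaller $\alpha$.

A {\it Gaussian channel} is a quantum channel that acts on Wigner functions by a
linear change of variables and the addition of centred Gaussian noise. It sends
$\rho_A$ to $\rho_{BAB^T+Y}$ for fixed $B$ and $Y$. Our next theorem is a sharp
Young inequality for all such channels. For $r\le 2$ it places no condition on the
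input exponents.

\begin{theorem}\label{young}
Let $\Phi$ be a Gaussian channel with input space
$\cH_1\otimes\cdots\otimes\cH_m$, and let $1<p_1,\ldots,p_m,r<\infty$. Suppose that
$r\le 2$, or that the $p_j$ satisfy {\rm (II)}. Then the supremum of
\begin{equation}
\frac{\|\Phi(X_1\otimes\cdots\otimes X_m)\|_r}{\|X_1\|_{p_1}\cdots\|X_m\|_{p_m}}
\label{ratio}
\end{equation}
over nonzero trace class operators, finite or not, equals its supremum over
Gaussian states.
\end{theorem}

\begin{corollary}\label{entropy}
Let $\Phi$ be as above, let $0<\lambda_j\le 1$, and let $S$ be the von Neumann
entropy. The infimum of
$S(\Phi(\rho_1\otimes\cdots\otimes\rho_m))-\sum_j\lambda_jS(\rho_j)$ over states
$\rho_j$ of finite entropy equals its infimum over Gaussian states.
\end{corollary}

Our starting point is a theorem of Bhatia and Jain \cite{bj}: the symplectic
eigenvalues of the geometric mean $A\#_tB$ are log majorised by the geometric means
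of those of $A$ and $B$. Its proof uses the behaviour of a matrix mean under
congruences. In view of \eqref{norm}, their theorem makes our problem geodesically
concave on Gaussian operators when all $p_j\le 2$; see Theorem \ref{geodesic}. We
apply the same mechanism to the second variation at a maximiser that is not known
to be Gaussian. The geometric mean then handles (I), while (II) needs a mean
adapted to the exponents. The outcome is a matrix inequality that replaces the
first step of Lieb's proof.

To state it, put
$$\phi_p(u)=\frac{\sinh (p-1)u}{\sinh u}.$$
Here and below, removable singularities are filled in by continuity. Let $U_j$ be a
Hermitian operator on a finite-dimensional Hilbert space $\cK_j$, and let
$C=[C_{ij}]$ be a Hermitian operator on $\oplus\cK_j$ with $C_{jj}=0$. We say that
$(C,U)$ is {\it admissible} if, for both signs,
\begin{equation}
-\bigoplus_j e^{\pm p_jU_j}\le C\le\bigoplus_j\phi_{p_j}(U_j). \label{adm}
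\end{equation}
Given a second pair $(C',U')$ on $\oplus\cK'_j$, let $C\boxtimes C'$ be the block
matrix $[C_{ij}\otimes C'_{ij}]$.

\begin{theorem}\label{matrix}
Suppose {\rm (I)} or {\rm (II)} holds. If $(C,U)$ and $(C',U')$ are admissible, then
\begin{equation}
C\boxtimes C'\le\bigoplus_j\phi_{p_j}(U_j\otimes I+I\otimes U'_j). \label{tens}
\end{equation}
\end{theorem}

Several ingredients come from elsewhere. The rotation is Lieb's. The second
variation at an optimiser was used to prove Gaussian optimality by Adesso
\cite{ad}. Geodesic convexity has been applied to Gaussian entanglement in
\cite{ga1,ga2,mw}. The transfer of a Hessian inequality from one weight to another
by interpolation is, as far as we know, also the method of \cite{o}, and we claim
no priority for it.

We prove Theorem \ref{matrix} in Section 2, using a lemma established in Section 3.
Section 4 contains the proof of Theorem \ref{main}, and Section 5 the proofs of its
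consequences.

We shall use the following standard facts \cite{h}. The canonical position and
momentum operators are written $R_1,\ldots,R_{2n}$, and $p^*$ is the exponent
conjugate to $p$.
\begin{itemize}
\item[(F1)] Positive powers of Gaussian operators are Gaussian. So is the partial
trace of $G$ against Gaussian operators on some of the factors.
\item[(F2)] If $W_z$ is the displacement by $z\in\mathbb{R}^{2n}$, then
$$\tr\rho_AW_z\rho_BW_z^*=2^n\det(A+B)^{-1/2}\exp(-z^T(A+B)^{-1}z).$$
\item[(F3)] If $X$ is Gaussian, the commutators $[R_a,X]$ are linearly independent,
and their span contains every $R_aX$ and $XR_a$. (Commutators differentiate the
Wigner function, and anticommutators multiply it by coordinates.) If $X$ is also
faithful, then $\log X$ is quadratic in the $R_a$, and $X^sR_aX^{-s}$ is a linear
combination of the $R_b$.
\item[(F4)] The operator $L=\sum_{a,b}J_{ab}R_a\otimes R_b$ generates the rotations
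of $\mathbb{R}^n\times\mathbb{R}^n$ that mix the two copies. These commute with
$X\otimes X$ for every Gaussian $X$.
\end{itemize}

\section{Proof of Theorem \ref{matrix}}

We need two properties of matrix means. All matrices in them, apart from $T$, are
positive definite. Let $\sigma$ be the Kubo--Ando connection associated with a
positive operator monotone function $g$ on $(0,\infty)$, so that
$A\sigma B=Ag(A^{-1}B)$ for commuting $A,B$. Then \cite{ka}
\begin{equation}
TAT^*\le A_0,\quad TBT^*\le B_0\quad\Longrightarrow\quad
T(A\sigma B)T^*\le A_0\sigma B_0. \label{T1}
\end{equation}
Next, $TAT^*\le B$ is equivalent to $T^*B^{-1}T\le A^{-1}$. So, for a positive
measure $\nu$ such that the integrals converge,
\begin{equation}
TA_sT^*\le B_s\ \text{ for all }s\quad\Longrightarrow\quad
T\Big(\int A_s^{-1}d\nu\Big)^{-1}T^*\le\Big(\int B_s^{-1}d\nu\Big)^{-1}. \label{T2}
\end{equation}

For real $u$ define
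$$k=\frac{\sinh(p-1)u}{\sinh pu},\quad P=ke^{u},\quad Q=ke^{-u},\quad
b=\frac{P+Q}{2},\quad \xi=\frac{P-Q}{2},\quad \kappa=PQ.$$
A subscript $p$ is added when needed, and a prime means evaluation at a second
point $u'$. The addition formulas give
\begin{gather}
1+e^{-pu}/\phi_p(u)=1/P,\qquad 1+e^{pu}/\phi_p(u)=1/Q, \label{id1}\\
1-P_p(u)=P_{p^*}(v),\qquad 1-Q_p(u)=Q_{p^*}(v),\qquad v=-(p-1)u, \label{id2}\\
F_p(u,u'):=\Big(1+\frac{\phi_p(u+u')}{\phi_p(u)\phi_p(u')}\Big)^{-1}
=\frac{\xi'b+\xi b'}{\xi+\xi'}. \label{id3}
\end{gather}
From the last two we get
\begin{equation}
1-F_p(u,u')=F_{p^*}(v,v'). \label{id4}
\end{equation}
We write $P_j$ for $P_{p_j}(U_j)$, and similarly for the other functions. On
$\cK_j\otimes\cK'_j$ the variables $u,u'$ stand for $U_j\otimes I$ and
$I\otimes U'_j$. A symbol without the index $j$ denotes the direct sum over $j$.

The matrix $I-\phi^{-1/2}C\phi^{-1/2}$ is positive semidefinite, and its diagonal
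blocks are identities. Hence it equals $S^*S$, where $S=[S_1\ \cdots\ S_m]$ and each
$S_j$ is an isometry of $\cK_j$ into one finite-dimensional space $\cV$. By
\eqref{id1}, the lower bounds in \eqref{adm} say that $S^*S\le P^{-1}$ and
$S^*S\le Q^{-1}$. Equivalently,
\begin{equation}
\sum_jS_jP_jS_j^*\le I,\qquad \sum_jS_jQ_jS_j^*\le I. \label{frame}
\end{equation}
Construct $S'_j$ and $\cV'$ in the same way. Put $T_j=S_j\otimes S'_j$, and let $D$
be the block matrix with $D_{ij}=T_i^*T_j$ for $i\ne j$ and $D_{jj}=0$. Then $D$ is
$C\boxtimes C'$ multiplied on both sides by $(\phi\phi')^{-1/2}$. So \eqref{tens}
says that $I+D\le F^{-1}$, or equivalently that
\begin{equation}
\sum_jT_jF_jT_j^*\le I. \label{goal}
\end{equation}

\medskip\noindent{\bf Condition (I).} Consider the mean
$$H(P,Q)=\int_0^1\big(sP^{-1}+(1-s)Q^{-1}\big)^{-1}ds=\frac{PQ\log(P/Q)}{P-Q}.$$
Write $H=H(P,Q)$ and $\overline H=H(1-P,1-Q)$. We have $H=ku/\sinh u$, and
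\eqref{id2} gives
\begin{equation}
\overline H/H=(p-1)/\phi_p(u)^2. \label{Hratio}
\end{equation}
Let $B_{ij}=S_i^*S_j$. Compressing \eqref{frame} by $S_j$, we get
$\sum_{i\ne j}B_{ji}P_iB_{ij}\le I-P_j$, and the same with $Q$. Hence, by \eqref{T1},
$$\sum_{i\ne j}B_{ji}H_iB_{ij}\le\overline H_j .$$
The primed system satisfies the same inequality. For $x,y$ in
$\oplus(\cK_j\otimes\cK'_j)$ we have
$$\langle x,Dy\rangle=\sum_{i\ne j}\big\langle(B_{ij}\otimes I)x_j,\,
(I\otimes B'_{ji})y_i\big\rangle ,$$
where the inner product on the right is that of $\cK_i\otimes\cK'_j$. The
Cauchy--Schwarz inequality with the weights $H_i\otimes(H'_j)^{-1}$ gives
$$|\langle x,Dy\rangle|^2\le\langle x,A_1x\rangle\langle y,A_2y\rangle,\qquad
A_1=\overline H/H',\quad A_2=\overline H{}'/H .$$
Thus $\left[\begin{smallmatrix}A_1&D\\D&A_2\end{smallmatrix}\right]\ge 0$. The
geometric mean $A_1\#A_2$ is the largest Hermitian matrix that can stand in the
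place of $D$ here \cite[Chapter 4]{b2}. So, by \eqref{Hratio},
$$D\le A_1\#A_2=\frac{p-1}{\phi\phi'},\qquad\text{that is,}\qquad
C\boxtimes C'\le\bigoplus_j(p_j-1)I .$$
For $p\ge 2$ we have $\phi_p\ge p-1$ everywhere. This proves \eqref{tens}.

\medskip\noindent{\bf Condition (II).} Note that
\begin{equation}
b_p(u)=\frac12\Big(1-\frac{\sinh(2-p)u}{\sinh pu}\Big). \label{b}
\end{equation}
If $p<2$, then $b$ is strictly increasing in $|u|$ and $\kappa$ is strictly
decreasing in $|u|$. So
$$E_p(u,u')=\frac{\kappa-\kappa'}{b'-b}$$
is positive. Using $\xi^2=b^2-\kappa$ we can rewrite \eqref{id3} as
\begin{equation}
2F_p=b+b'-\frac{(\xi-\xi')^2}{b+b'+E_p}. \label{schur}
\end{equation}
For $p=2$ we have $F=b=1/2$. Hence $F\le(P+Q+P'+Q')/4$ whenever $p\le 2$. Since
$S'_jS_j'^*\le I$, it follows from \eqref{frame} that
$\sum_jT_j(P_j\otimes I)T_j^*\le I$. The same holds for $Q$, $P'$ and $Q'$. This
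proves \eqref{goal} when all $p_j\le 2$.

Otherwise we may assume that $p_1>2$. Put $r=p_1^*<2$. Then (II) gives $p_j\le r$
for $j\ge 2$. We use the following lemma.

\begin{lemma}\label{stieltjes}
Let $1<r<2$. There is a positive measure $\nu$ on $[0,\infty)$, with
$\int(1+\tau)^{-1}d\nu(\tau)<\infty$, such that
$$\frac{1}{E_r(u,u')}=\int_0^\infty\!\!\int_0^1
\frac{ds\,d\nu(\tau)}{s\kappa_r(u)+(1-s)\kappa_r(u')+\tau}.$$
\end{lemma}

On $\cV\otimes\cV'$ define
$$\mathbf P=(I-S_1P_1S_1^*)\otimes I,\qquad \mathbf P'=I\otimes(I-S'_1P'_1S_1'^*),$$
and define $\mathbf Q,\mathbf Q'$ likewise. These four matrices commute, are
positive definite, and are at most $I$. Let $T=[T_2\ \cdots\ T_m]$. Call a positive
function $f$ of four positive variables {\it transferable} if
$$T\,f(P,Q,P',Q')\,T^*\le f(\mathbf P,\mathbf Q,\mathbf P',\mathbf Q'),$$
where the direct sums on the left are over $j\ge 2$. By \eqref{frame} the four
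coordinate functions are transferable. Positive linear combinations and the
operations in \eqref{T1} and \eqref{T2} preserve this property.

The function $(t^{r-1}-1)/(t-1)$ is an integral of the functions $(t+\tau)^{-1}$,
$\tau>0$, against a positive measure. So its reciprocal is operator monotone. Hence
$$g(t)=\frac{t^r-1}{t^{r-1}-1}=t+\frac{t-1}{t^{r-1}-1}$$
is operator monotone, and so is $t/g(t)$. Therefore
$$M=\frac{P^r-Q^r}{P^{r-1}-Q^{r-1}},\qquad N=\frac{PQ}{M},$$
and their primed versions are transferable. By \eqref{T2}, so is
$$\widetilde E=\Big(\int_0^\infty\!\!\int_0^1
\frac{ds\,d\nu(\tau)}{s(N+\tau M)+(1-s)(N'+\tau M')}\Big)^{-1}.$$
Define $\widetilde F$ by \eqref{schur}, with $\widetilde E$ in place of $E_p$. For
commuting arguments we have
\begin{align*}
4\langle x,\widetilde Fx\rangle=\min_z\Big\{&\langle x+z,(P+Q')(x+z)\rangle\\
&+\langle x-z,(Q+P')(x-z)\rangle+2\langle z,\widetilde Ez\rangle\Big\}.
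\end{align*}
Apply this to $T^*x$, take $z=T^*y$, use the transferability of the three weights,
and minimise over $y$. This shows that $\widetilde F$ is transferable. It remains to
evaluate the two sides of the resulting inequality.

First consider the right side. On the range of $T_1$ the bold matrices are
$P_r(v),Q_r(v),P_r(v'),Q_r(v')$, by \eqref{id2}. There $M=M'=1$, $N=\kappa_r(v)$ and
$N'=\kappa_r(v')$. So $\widetilde E=E_r$ by the lemma, and
$\widetilde F=F_r(v,v')=I-F_1$ by \eqref{id4}. On the orthogonal complement, which
is invariant, $\widetilde F\le(b+b')/2\le I$. Thus
\begin{equation}
\widetilde F(\mathbf P,\mathbf Q,\mathbf P',\mathbf Q')\le I-T_1F_1T_1^*.
\label{right}
\end{equation}

Now consider a block on the left side, with exponent $p\le r$. Here
$M=\mu:=k_p(u)/k_r(u)$ and $N=\mu\kappa_r(u)$. The function $\chi(t)=t\coth t$ is
convex, so for $u>0$
$$u\frac{d}{du}\log\mu=[\chi(ru)-\chi((r-1)u)]-[\chi(pu)-\chi((p-1)u)]\ge 0 .$$
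Suppose $|u|<|u'|$, so that $\mu\le\mu'$. Then the lemma gives
$\widetilde E\ge\mu E_r(u,u')$. On the other hand,
$$E_p(u,u')=\frac{\mu^2\kappa_r-\mu'^2\kappa'_r}{\mu'b'_r-\mu b_r}
\le\frac{\mu^2(\kappa_r-\kappa'_r)}{\mu(b'_r-b_r)}=\mu E_r(u,u').$$
By symmetry and continuity, $\widetilde E\ge E_p$ for all $u,u'$. Hence
$\widetilde F\ge F_p$. Together with \eqref{right} this proves \eqref{goal}.
\hfill$\blacksquare$

\medskip\noindent{\bf Example.} Let $m=2$, $p_2=p_1^*$ and $\cK_1=\cK_2=\mathbb{C}$.
For real $x$ take $U_1=x/p_1$, $U_2=-x/p_2$ and $C_{12}=1$. Since
$\phi_{p_1}(U_1)\phi_{p_2}(U_2)=1$, this pair is admissible. For any two such pairs
the difference of the two sides of \eqref{tens} is singular. So the right side of
\eqref{tens} is sharp at all values of $u+u'$.

\section{Proof of Lemma \ref{stieltjes}}

Put $a=(r-1)/r$, so that $0<a<1/2$, and let $w=ru$. Then
$$k=\frac{\sinh aw}{\sinh w},\qquad \beta:=1-2b=\frac{\sinh(1-2a)w}{\sinh w}.$$
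Regard $\beta$ as a function $B(\kappa)$ of $\kappa=k^2\in(0,a^2)$. It is enough to
find a positive measure $d\varrho$ with
\begin{equation}
\frac{dB}{d\kappa}=\int_0^\infty\frac{d\varrho(\tau)}{\kappa+\tau}. \label{Bprime}
\end{equation}
The lemma then follows, with $d\nu=d\varrho/2$, by averaging over the segment from
$\kappa$ to $\kappa'$.

Let $\Sigma=\{x+iy:x>0,\ 0<y<\pi\}$. For $0<c<1$ and $w=x+iy\in\Sigma$,
\begin{align*}
2\im\big(\sinh cw\ \overline{\sinh w}\big)&=\sinh((1-c)x)\sin((1+c)y)\\
&\quad-\sinh((1+c)x)\sin((1-c)y).
\end{align*}
This is negative, because
$$\frac{\sin(1+c)y}{\sin(1-c)y}<\frac{1+c}{1-c}<\frac{\sinh(1+c)x}{\sinh(1-c)x}.$$
So $\im k<0$ and $\im\beta<0$ on $\Sigma$.

On $[0,\infty)$ the function $k$ decreases from $a$ to $0$. On the segment
$i[0,\pi)$ it increases from $a$ to $\infty$. It tends to $0$ as $x\to\infty$. On
the top edge of $\Sigma$,
$$k(x+i\pi)=-\frac{\sinh ax\cos a\pi+i\cosh ax\sin a\pi}{\sinh x},$$
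and this traces a curve $\gamma$ in the open third quadrant. Remove $\gamma$ from
the lower half-plane, and let $\Omega$ be the component that contains the fourth
quadrant. Then $\Omega$ also contains the negative imaginary axis. The map $k$ is
proper from $\Sigma\cap k^{-1}(\Omega)$ to $\Omega$, so it takes all values in
$\Omega$ equally often. Near its simple pole we have
$k\sim-i\sin(a\pi)/(w-i\pi)$. Hence a large value of argument $-\pi/4$ is taken
exactly once, and $k$ has a holomorphic inverse $w(k)$ on $\Omega$.

The function $B(\kappa)=\beta(w(\sqrt\kappa))$ is therefore holomorphic in the lower
half-plane. It continues holomorphically across the negative axis, and $\im B<0$ in
the half-plane and on that axis. On the positive axis $B$ has continuous positive
boundary values, which agree with the original $B$ on $(0,a^2)$. As $\kappa\to 0$
we have $w\to\infty$ and $B\to 0$. As $\kappa\to\infty$ we have $w\to i\pi$ and
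$B=O(|\kappa|^{1/2})$.

By reflection $B$ is a Pick function on $\mathbb{C}\setminus(-\infty,0]$. Its
integral representation and the Stieltjes inversion formula
\cite[Section V.4]{b1} give
$$\frac{dB}{d\kappa}=\int_0^\infty\frac{\varrho(\tau)\,d\tau}{(\kappa+\tau)^2},
\qquad \varrho(\tau)=-\frac1\pi\im B(-\tau-i0).$$
Here $\varrho(0+)=0$ and $\varrho(\tau)=O(\sqrt\tau)$ at infinity. If $\varrho$ is
increasing, an integration by parts yields \eqref{Bprime}.

By \eqref{id2} we have $P^{r-1}(1-P)=Q^{r-1}(1-Q)$. Differentiating this relation,
we see that $(dP,dQ)$ is proportional to
$$\big(P(1-P)(a-Q),\ Q(1-Q)(a-P)\big).$$
In terms of $\sigma=P+Q=1-B$ and $\kappa=PQ$ this reads
$$\kappa\frac{dB}{d\kappa}=-\frac{n(\sigma)}{(1+a)(\sigma-\sigma_0)},$$
where
$$n(\sigma)=a\sigma^2-(a+\kappa)\sigma+2(1-a)\kappa,\qquad
\sigma_0=\frac{2(a+\kappa)}{1+a}.$$
The identity persists under analytic continuation. For $\kappa<0$ we have
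$$n(\sigma_0)=2(1-a)\Big(\kappa-\frac{(a+\kappa)^2}{(1+a)^2}\Big)<0 .$$
So, for such $\kappa$,
$$(1+a)\,\kappa\frac{dB}{d\kappa}=-a\sigma+\frac{|n(\sigma_0)|}{\sigma-\sigma_0}
+\text{a real number}.$$
On the lower side of the negative axis $\im\sigma>0$, so the right side has negative
imaginary part. As $\kappa<0$, we get $\im(dB/d\kappa)>0$ there. This says that
$\varrho$ is increasing. \hfill$\blacksquare$

\section{The second variation and a proof of Theorem \ref{main}}

Write $X=X_1\otimes\cdots\otimes X_m$. The polar decomposition and the
Cauchy--Schwarz inequality give $|\tr GX|^2\le(\tr G|X|)(\tr G|X^*|)$. So it is
enough to consider positive $X_j$ with $\|X_j\|_{p_j}=1$. A maximising sequence has
a weakly convergent subsequence. Its tensor products are bounded and converge
weakly, and $G$ is of trace class. Hence a maximiser exists.

Let $Y_j$ be the partial trace of $G$ against the $X_i$ with $i\ne j$. By the case
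of equality in H\"older's inequality, a maximiser satisfies
\begin{equation}
Y_j=\Lambda(X)\,X_j^{p_j-1},\qquad 1\le j\le m. \label{EL}
\end{equation}
We call any normalised positive solution of \eqref{EL} {\it critical}.

There is a critical tuple of Gaussian operators. Indeed, by \eqref{norm} and (F2),
for some $c,\varepsilon>0$ we have
$$\frac{\Lambda(\rho_{A_1},\ldots,\rho_{A_m})}{\prod_j\|\rho_{A_j}\|_{p_j}}
\le c\prod_j\det(\varepsilon I+A_j)^{-1/(2p_j)} .$$
So the left side attains its maximum on the closed set where all $d_1(A_j)\ge 1$.
When the other factors are fixed, the only positive maximisers in the $j$th factor
are the multiples of $Y_j^{1/(p_j-1)}$, and these are Gaussian by (F1). Hence the
maximum among Gaussian tuples is attained at a critical tuple.

We shall prove that {\it every maximiser coincides with every Gaussian critical
tuple}. This gives the first assertion of Theorem \ref{main}. It also gives the
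second, because a tensor product of critical tuples for $G$ and $\widetilde G$ is
critical for $G\otimes\widetilde G$.

\medskip\noindent{\bf Regularity.} Let $X$ be critical. Since $G$ is faithful, each
$Y_j$ is injective, and hence so is $X_j$. Since $X_i\le I$, the operator $Y_j$ is
dominated by the $j$th marginal of $G$. By operator monotonicity of small powers and
(F1), every $X_j^s$ with $s>0$ is dominated by a Gaussian operator. So its matrix in
the Hermite basis decreases rapidly, and its integral kernel is a Schwartz function.
This justifies the manipulations with the $R_a$ below.

Let $R$ be a canonical operator of $\cH_j$. By \eqref{EL},
$$\tr[R,G]X=\Lambda(X)\tr X_j^{p_j-1}[X_j,R]=0 .$$
This holds for every $j$ and $R$. So (F3) gives $\tr RGX=0$, which means that
\begin{equation}
\tr X_j^{p_j}R=0. \label{centred}
\end{equation}

\medskip\noindent{\bf Two quadratic forms.} Let $\lambda_k$ be the eigenvalues of
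$X_j$, and write operators on $\cH_j$ as matrices in an eigenbasis. For a tuple
$\delta=(\delta_j)$ of trace class operators put
\begin{align*}
c(\delta)&=\frac1{\Lambda(X)}\sum_{i\ne j}
\Lambda(\ldots,\delta_i^*,\ldots,\delta_j,\ldots),\\
q(\delta)&=\sum_j\sum_{k,l}|(\delta_j)_{kl}|^2\,
\frac{\lambda_k^{p_j-1}-\lambda_l^{p_j-1}}{\lambda_k-\lambda_l}.
\end{align*}
In $c(\delta)$ the operators $\delta_i^*$ and $\delta_j$ replace $X_i$ and $X_j$.
The associated sesquilinear forms are real on Hermitian tuples. So an inequality
between $c$ and $q$ on a real space of Hermitian tuples extends to its complex span.

Let $L_j$ be self-adjoint and linear or quadratic in the canonical operators of
$\cH_j$. Put $X_j(t)=e^{itL_j}X_je^{-itL_j}$ and $\delta_j=i[L_j,X_j]$. In the
eigenbasis,
$$\tr X_j^{p_j-1}[L_j,[L_j,X_j]]=\sum_{k,l}|(L_j)_{kl}|^2
(\lambda_k-\lambda_l)(\lambda_k^{p_j-1}-\lambda_l^{p_j-1}).$$
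So $q(\delta)$ is finite, and \eqref{EL} gives
\begin{equation}
\frac{d^2}{dt^2}\Big|_{t=0}\Lambda(X(t))=\Lambda(X)\,\big(c(\delta)-q(\delta)\big).
\label{second}
\end{equation}

For operators on $\cH_j$ introduce the inner product and the operator
$$\langle\delta,\eta\rangle=\sum_{k,l}\overline{\delta_{kl}}\,\eta_{kl}\,
(\lambda_k\lambda_l)^{p_j/2-1},\qquad
(U_j\delta)_{kl}=\tfrac12\log(\lambda_k/\lambda_l)\,\delta_{kl}.$$
Then $q(\delta)=\sum_j\langle\delta_j,\phi_{p_j}(U_j)\delta_j\rangle$. If the
$\cK_j$ are finite-dimensional $U_j$-invariant spaces, then on $\oplus\cK_j$ we have
$c(\delta)=\langle\delta,C\delta\rangle$, where $C$ is Hermitian and $C_{jj}=0$.

By \eqref{EL}, the state $\omega=X^{1/2}GX^{1/2}/\Lambda(X)$ has marginals
$X_j^{p_j}$. Suppose $\delta_j=X_j^{1/2}Z_jX_j^{1/2}$, and let $Z=\sum_jZ_j$, where
each $Z_j$ acts on its own factor. Expanding the products, we get
\begin{equation}
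\begin{aligned}
\tr\omega Z^*Z&=c(\delta)+\sum_j\langle\delta_j,e^{-p_jU_j}\delta_j\rangle,\\
\tr\omega ZZ^*&=c(\delta)+\sum_j\langle\delta_j,e^{p_jU_j}\delta_j\rangle .
\end{aligned}\label{pos}
\end{equation}

\medskip\noindent{\bf Two admissible pairs.} Let $X$ be a maximiser. Let $\cK_j^N$
consist of the matrices $\delta$ that are supported in the first $N$ rows and
columns and satisfy $\tr X_j^{p_j-1}\delta=0$. This space is $U_j$-invariant and
closed under adjoints. For Hermitian $\delta_j\in\cK_j^N$, equation \eqref{EL} and
the second order expansion of a matrix function \cite[Section V.3]{b1} give
$$\frac{\Lambda(X+t\delta)}{\prod_j\|X_j+t\delta_j\|_{p_j}}
=\Lambda(X)\Big(1+\frac{t^2}{2}\big(c(\delta)-q(\delta)\big)+O(t^3)\Big).$$
Hence $c\le q$ on $\oplus\cK_j^N$. Together with \eqref{pos}, this shows that the
corresponding pair $(C,U)$ is admissible.

Let $X'$ be a Gaussian critical tuple, and let $\cK'_j$ be the span of the
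commutators $[R_a,X'_j]$. By (F3) this space is $U'_j$-invariant, and its elements
have the form $X_j'^{1/2}Z_jX_j'^{1/2}$ with $Z_j$ linear in the $R_a$. The state
$\omega'$ is faithful, so both expressions in \eqref{pos} are strictly positive for
$\delta\ne 0$. Each nonzero Hermitian element of $\oplus\cK'_j$ is the derivative of
$X'$ along a nontrivial group of displacements. By (F2) and \eqref{second}, we have
$c<q$ at such an element. Thus $(C',U')$ satisfies \eqref{adm} with strict
inequalities. As the spaces are finite-dimensional, $((1+\varepsilon)C',U')$ is
admissible for some $\varepsilon>0$.

\medskip\noindent{\bf The rotation.} The tuple $(X_j\otimes X'_j)$ is critical for
$G\otimes G$. From now on $c$ and $q$ denote its forms. On
$\oplus(\cK_j^N\otimes\cK'_j)$ they are represented by the two sides of
\eqref{tens}. So Theorem \ref{matrix} gives
\begin{equation}
(1+\varepsilon)\,c\le q\quad\text{on }\oplus(\cK_j^N\otimes\cK'_j), \label{strict}
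\end{equation}
with $\varepsilon$ independent of $N$.

Let $L_j$ be the generator in (F4) for $\cH_j\otimes\cH_j$, and put
$\Delta_j=i[L_j,X_j\otimes X'_j]$. The group generated by $\sum_jL_j$ commutes with
$G\otimes G$. So \eqref{second} shows that
\begin{equation}
c(\Delta)=q(\Delta)<\infty. \label{null}
\end{equation}
By (F3) we can write $\Delta_j=\sum_s\delta_{js}\otimes e_{js}$, where the $e_{js}$
form a basis of $\cK'_j$ and each $\delta_{js}$ is a linear combination of the
$R_aX_j$ and $X_jR_a$. By \eqref{centred}, $\tr X_j^{p_j-1}\delta_{js}=0$.

Truncate each $\delta_{js}$ to its first $N$ rows and columns. Then correct its
$(1,1)$ entry so that it lies in $\cK_j^N$. These corrections tend to zero, so the
resulting tuples $\Delta^N$ converge to $\Delta$ in trace norm. Hence
$c(\Delta^N)\to c(\Delta)$. Also $q(\Delta^N)\to q(\Delta)$, because truncation only
deletes terms from a convergent series of nonnegative terms. Now \eqref{strict} and
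\eqref{null} give $(1+\varepsilon)q(\Delta)\le q(\Delta)$. So $\Delta=0$.

Thus $X_j\otimes X'_j$ is invariant under all the rotations. A rotation through a
right angle exchanges the two copies and applies the parity operator to one of
them. Since $X'_j$ commutes with parity, $X_j$ is a multiple of $X'_j$. Both are
normalised, so $X_j=X'_j$. \hfill$\blacksquare$

\section{Proofs of Theorem \ref{young} and Corollaries \ref{product} and \ref{entropy}}

For Corollary \ref{product}, apply Theorem \ref{main} with $G=\rho^\alpha$,
$p_j=1/(1-\alpha)$ and $X_j=\sigma_j^{1-\alpha}$.

We turn to Theorem \ref{young}. Suppose first that $p_j>r$ for some $j$. Take
$X_j=\rho_{tI}$ with $t\to\infty$, and fixed Gaussian states in the other factors.
By \eqref{norm}, $\|\rho_A\|_p$ is comparable to $(\det A)^{-1/(2p^*)}$. The output
is a Gaussian state $\rho_A$ with $\det A=O(t^{2n_j})$. So \eqref{ratio} is at least
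a constant multiple of $t^{n_j/p_j^*-n_j/r^*}$, and both suprema are infinite.

Now let all $p_j\le r$. Then the $m+1$ exponents $r^*,p_1,\ldots,p_m$ satisfy (II).
Let $\gamma$ be the supremum of \eqref{ratio} over Gaussian states, and assume it is
finite. Let $K$ be the exponential of $-\varepsilon$ times the number operator. Let
$\cN$ be the average over Gaussian random displacements with covariance
$\varepsilon I$. We use these symbols on each of the spaces involved. The maps $\cN$
and $X\mapsto KXK$ preserve Gaussian operators and contract all Schatten norms.

With $e_l$ the Hermite basis of the input space, put $\psi=\sum_lKe_l\otimes e_l$ and
$$G=\cN\big((\Phi\otimes\mathrm{id})(\psi\psi^*)\big).$$
This is a faithful Gaussian operator, and
$$\tr G\,(Z\otimes X_1^T\otimes\cdots\otimes X_m^T)
=\tr\cN(Z)\,\Phi\Big(\bigotimes_jK\cN(X_j)K\Big).$$
Transposition preserves Gaussian operators and Schatten norms. So, for Gaussian $Z$
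and $X_j$, the right side is at most $\gamma\|Z\|_{r^*}\prod_j\|X_j\|_{p_j}$. By
Theorem \ref{main} the same bound holds for its modulus for all trace class $Z$ and
$X_j$. Let $\varepsilon\to 0$, and take the supremum over $Z$. This proves Theorem
\ref{young}.

For Corollary \ref{entropy}, let $S_p(\rho)=-p^*\log\|\rho\|_p$ be the R\'enyi
entropy. It increases to $S(\rho)$ as $p$ decreases to $1$. If $\tau$ is a one-mode
thermal state with eigenvalues proportional to $e^{-2yl}$, then the second
derivative of $t\mapsto\log\tr\tau^t$ is $(y/\sinh ty)^2$, and this is at most $1$
for $t\ge 1$. Hence $S_r\ge S-n(r-1)/2$ on all Gaussian states of $n$ modes.

Choose $1/r^*=\varepsilon\le 1/2$ and $1/p_j^*=\lambda_j\varepsilon$. Let $\theta$
be the infimum over Gaussian states in the corollary, and let $n$ be the number of
output modes. Taking logarithms in Theorem \ref{young}, we obtain for all states
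$\rho_j$
$$S_r(\Phi(\rho_1\otimes\cdots\otimes\rho_m))-\sum_j\lambda_jS_{p_j}(\rho_j)
\ge\theta-n(r-1)/2 .$$
Let $\varepsilon\to 0$. \hfill$\blacksquare$

\section{Some remarks}

Theorem \ref{main} reduces the computation of $\Gamma(G)$ to a finite-dimensional
problem. The following consequence of \cite{bj}, mentioned in the introduction,
describes that problem for small exponents. Recall that
$A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$.

\begin{theorem}\label{geodesic}
If all $p_j\le 2$, then
$$\log\Lambda(\rho_{A_1},\ldots,\rho_{A_m})-\sum_j\log\|\rho_{A_j}\|_{p_j}$$
is concave along the geodesics $t\mapsto(A_1\#_tB_1,\ldots,A_m\#_tB_m)$,
$0\le t\le 1$.
\end{theorem}

\begin{proof}
By \eqref{norm}, $-\log\|\rho_A\|_p=\sum_kh(\log d_k(A))$, where $h$ has derivative
$b_p(u)$ at the point $\log\coth u$. So $h$ is concave, by \eqref{b}. By
\cite[Theorem 3]{bj}, the vector $(\log d_k(A\#_tB))_k$ is majorised by
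$((1-t)\log d_k(A)+t\log d_k(B))_k$. In particular $d_1\ge 1$ along the geodesic,
and $-\log\|\rho_A\|_p$ is geodesically concave.

By (F2), the first term is $-\frac12\log\det(A_0+\oplus A_j)$ plus a constant, where
$G$ is a multiple of $\rho_{A_0}$. This is geodesically concave because
$A_0+A\#_tB\le(A_0+A)\#_t(A_0+B)$.
\end{proof}

For $p>2$ the function $h$ is strictly convex. This is why one geometry does not
serve for all the exponents in Theorem \ref{main}.

Conditions (I) and (II) enter Section 4 only through \eqref{tens}. So Theorem
\ref{main} holds for any exponents for which that finite-dimensional inequality is
true. We do not know whether it is true for all of them.

\medskip\noindent{\bf{\it Caveat.}} Our Gaussian operators are centred. Displacing
$G$ merely displaces the maximiser. Also, the matrix $A$ in $\rho_A$ is twice the
covariance matrix used in \cite{bj}, where the uncertainty relation reads
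$d_1\ge 1/2$.

\end{document}
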